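\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Band Sums and the Train Track Theorem\\ for Automorphisms of 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\bdry{\partial}
\def\intr{{\rm int}}
\def\E{\mathcal E}
\def\B{\mathcal B}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Train Track Theorem of Carvalho and Oertel, which classifies the automorphisms of a connected sum of $S^2\times S^1$'s. Starting from a train track map, we build a system of discs realizing it by banding parallel discs together in a collar of the Heegaard surface. Doubling turns the bands into tubes. The order in which the tubes are attached does not matter, and this fact supplies the required isotopy.

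The same argument proves that the minimal genus Heegaard splitting is unique up to isotopy, and it gives both results when handlebody summands are allowed.
\end{abstract}

\section{Introduction}\label{Intro}

In \cite{CO}, L. N. Carvalho and U. Oertel describe a classification of automorphisms (self-homeomorphisms) of compact 3-manifolds, modelled on the Nielsen--Thurston theory. Its central result is the Train Track Theorem, which deals with {\it sphere bodies}, that is, connected sums of $n\ge1$ copies of $S^2\times S^1$. The purpose of this paper is to give a simpler proof of that theorem. We work in the PL category, and automorphisms may reverse orientation.

We first recall the terminology. A {\it compression body} is built from balls and a product $V\times[0,1]$ by attaching 1-handles away from $V\times 0$. Here $V$ is a closed orientable surface without sphere components, possibly empty. The surface $V\times0$ is the {\it interior boundary} $\bdry_i$, and the rest of the boundary is the {\it exterior boundary} $\bdry_e$.

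Oertel \cite{Oe} defined several kinds of {\it reducing surface} for an automorphism $g$ of a compression body $Q$; see also \cite[Section 3]{CO}. We need only two. One is a union of disjoint essential discs which is invariant up to isotopy. The other is $\bdry_iX$, where $X\subset Q$ is a non-product compression body invariant up to isotopy, $\bdry_eX=\bdry_eQ$, and $\bdry_iX$ is neither empty nor isotopic to $\bdry_iQ$. An invariant surface is {\it rigid} if the isotopy class of the automorphism determines the isotopy class induced on the manifold cut along the surface. An automorphism is {\it generic} if it is not periodic and has no reducing surface.

\begin{thm}[Oertel \cite{Oe}]\label{Trichotomy}
An automorphism of a handlebody, or of a connected non-product compression body, is periodic, has a rigid reducing surface, or is generic.
\end{thm}

Let $g$ be an automorphism of a handlebody $H$, and let $H_0\subset H$ be {\it concentric}, meaning that $H-\intr(H_0)$ is a collar of $\bdry H$. The invariant laminations considered in \cite{Oe,CO} are 2-dimensional measured laminations $(\Lambda,\mu)$ in $\intr(H)$ such that, after an isotopy of $g$, we have $g(\Lambda,\mu)=(\Lambda,\lambda\mu)$ with $\lambda>1$, and:
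\begin{enumerate}
\item[(L1)] the leaves are open discs;
\item[(L2)] the components of $H_0-\Lambda$ are contractible;
\item[(L3)] $\ell-\intr(H_0)$ is incompressible in $H-\intr(H_0)$ for every leaf $\ell$;
\item[(L4)] $\Lambda\cup\bdry H$ is closed.
\end{enumerate}
One arranges that $H_0\subset g(H_0)$. Collapsing the discs of $\Lambda\cap H_0$ and the regions between them turns $H_0$ into a graph, and $g^{-1}\colon H_0\to H_0$ descends to a homotopy equivalence of this graph. A generic $g$ is {\it train track generic} if $\Lambda$ can be chosen to make this a {\it train track map}, that is, a map all of whose iterates immerse every edge.

A Heegaard splitting of a sphere body is {\it symmetric} if it exhibits the manifold as the double of a handlebody. The next two statements are Theorems 1.4 and 1.5 of \cite{CO}.

\begin{thm}\label{Heegaard}
A sphere body has only one symmetric Heegaard splitting up to isotopy.
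\end{thm}

\begin{thm}[Train Track Theorem]\label{Main}
Let $M=H\cup Q$ be the symmetric splitting of a sphere body, and let $f$ be an automorphism of $M$. Then $\bdry H$ is $f$-invariant up to isotopy and is a non-rigid reducing surface. Moreover, $f$ is isotopic to an automorphism preserving $H$ whose restriction to $H$ is

1) periodic,

2) rigidly reducible, or

3) train track generic.
\end{thm}

Both theorems have versions for {\it mixed bodies}, the connected sums of $S^2\times S^1$'s and handlebodies of positive genus. These need almost no extra work, so we prove them at the same time; see Theorem \ref{Mixed}. The other steps of the classification scheme in \cite{CO}, which rest on slide homeomorphisms and the classical decomposition theorems, are separate from these results and are not revisited here.

The proof in \cite{CO} begins with an arbitrary representative of $f$ and carries out the Bestvina--Handel algorithm by isotopies. Each fold calls for a half-disc, which is found by a Morse-theoretic analysis showing that a dual 1-dimensional lamination is unknotted. Handles passing through the half-disc must then be removed by unlinking moves, and one must check that these keep $H_0$ concentric.

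We go in the opposite direction, beginning with the finished train track map $h$. For each edge $e$ we take one copy of the dual disc for each edge of the path $h(e)$, and we band together adjacent discs with the same label for as long as possible. The bands lie in a collar of $\bdry H$, so $H_0$ is never touched and no knotting or linking can occur. It remains to match the resulting disc system with $f$. This comes down to the observation that tubings along disjoint arcs commute.

Apart from textbook 3-manifold topology, we use only Theorem \ref{Trichotomy} and the existence of train track maps for group automorphisms (Theorem \ref{BH}). The proofs of Theorems \ref{Heegaard} and \ref{Main} assume no result of \cite{CO}, nor F. Laudenbach's theorems on spheres and mapping classes \cite{La}.

\subsection*{Earlier work}

We know of no proof of Theorem \ref{Main} other than the original. Theorem \ref{Heegaard} is proved twice in \cite{CO}, the second time from Laudenbach's work, and again by S. Hensel and J. Schultens \cite{HS}. Our Lemma \ref{SameSpheres} corresponds to a step in \cite{CO}, and we prove it with the light bulb trick, as \cite{HS} do for punctured spheres.

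Folding is due to J. Stallings \cite{St}. Folds are used to direct band sums of meridians in \cite{BKKLR}, and spheres are described by tubing parallel copies of a fixed system in \cite{SS}. The correspondence between sphere systems and trees (Proposition \ref{Unique}) is known for closed manifolds. A. Hatcher \cite{Ha} deduced it for sphere bodies from Laudenbach's work, and C. Bregman and B. Tshishiku \cite{BT} treat closed orientable manifolds in general. Our direct proof combines sphere surgery, as in \cite{Ha}, with M. H. A. Newman's diamond argument \cite{Ne}. Sections \ref{Reducing} and \ref{Laminations} are short versions of constructions of Oertel \cite{Oe}, and Carvalho \cite{Ca} notes that absence of back-tracking is stronger than (L3).

\section{Canonical Heegaard splittings}\label{Splitting}

Let $H$ be a handlebody of positive genus with boundary $F$. Let $J\subset\intr(H)$ be a possibly empty disjoint union of handlebodies of positive genus such that $Q'=H-\intr(J)$ is a non-product compression body with exterior boundary $F$. Glue a mirror copy $Q$ of $Q'$ to $H$ along $F$. The result $M=H\cup Q$ is a mixed body, and every mixed body other than a handlebody arises in this way. We call $(H,J)$ a {\it symmetric splitting} of $M$. For sphere bodies, take $J=\emptyset$ throughout.

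The mirror gives a retraction $M\to H$, which identifies $\pi=\pi_1(M)$ with $\pi_1(H)$. The {\it peripheral subgroups} of $\pi$ are the conjugates of the subgroups carried by the components of $\bdry M$, or equivalently of $J$. A {\it $\pi$-tree} will mean a simplicial tree with an action of $\pi$ which has no proper invariant subtree, whose edge stabilizers are trivial, and whose non-trivial vertex stabilizers are exactly the peripheral subgroups. For a sphere body this is just the universal cover of a marked finite graph without vertices of valence one. Maps of trees take vertices to vertices and edges to edge paths, which may be trivial or may back-track.

A {\it sphere system} $\Sigma$ is a finite union of disjoint spheres in $\intr(M)$. Parallel and inessential spheres are allowed. Its {\it chambers} are the components of $M$ cut along $\Sigma$. In the universal cover, the lifted chambers are simply connected, and the lifted chambers and spheres are the vertices and edges of a tree $T(\Sigma)$ with trivial edge stabilizers.

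We call $\Sigma$ {\it complete} if each vertex stabilizer of $T(\Sigma)$ is trivial or peripheral. Given a $\pi$-tree $T$, this holds exactly when there is an equivariant map $T(\Sigma)\to T$. Indeed, each peripheral subgroup fixes a vertex of both trees, and a non-trivial element fixes at most one vertex of either.

A {\it disc system} $\E$ is a finite union of disjoint properly embedded discs in $H$ missing $J$. It doubles to a sphere system $d\E$, and $T(d\E)$ is also the tree $T(\E)$ dual to the lifts of $\E$. Cutting a compression body along discs yields compression bodies \cite{Bo}. Hence $\E$ is complete exactly when it cuts $H$ into balls and regular neighborhoods of the components of $J$. Such systems exist, and the minimal invariant subtree of $T(\E)$ is then a $\pi$-tree.

\begin{lemma}[Light bulb trick]\label{Bulb}
Let $a_1,\dots,a_k$ be disjoint properly embedded arcs in a 3-manifold $P$. Suppose each $a_i$ has an endpoint on a sphere $S_i\subset\bdry P$ which contains no other endpoint. Then any family of disjoint properly embedded arcs homotopic to this one rel endpoints is isotopic to it rel $\bdry P$.
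\end{lemma}

\begin{proof}
A generic homotopy consists of isotopies and crossing changes. At a crossing, name the strands $a$ and $b$ so that $a$ lies on $a_i$ and the segment of $a_i$ from $a$ to $S_i$ does not contain $b$. The crossing change bands $b$ to a meridian of $a$. This meridian bounds a disc missing the arcs and the band, namely a thin tube along the segment followed by a punctured parallel copy of $S_i$. Sweep $b$ across this disc.
\end{proof}

\begin{lemma}\label{SameSpheres}
Suppose $\Sigma$ is the double of a complete disc system for each of two symmetric splittings of $M$. Then an isotopy preserving $\Sigma$ carries one splitting to the other.
\end{lemma}

\begin{proof}
For either splitting, $Q$ meets each sphere of $\Sigma$ in a disc, and we may assume these discs agree. Let $P$ be a chamber. Then $Q\cap P$ is a regular neighborhood of a core $Z$ together with disjoint arcs, one from $Z$ to each sphere of $\bdry P$. Here $Z$ is a small ball if $P$ is simply connected, and a component of $\bdry M$ otherwise.

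Make the cores and the endpoints of the arcs agree for the two splittings. Since $\pi_1(Z)\to\pi_1(P)$ is onto, we can slide the endpoints around $Z$ until corresponding arcs are homotopic rel endpoints. By Lemma \ref{Bulb}, applied outside $Z$, and the uniqueness of regular neighborhoods, we can make the two copies of $Q$ agree. Now the two copies of $H$ agree, as do the disc systems $\Sigma\cap H$. The two copies of $J$ are concentric in the same chambers of this disc system, so they can be made to agree as well.
\end{proof}

Fix a $\pi$-tree $T$. A {\it labelling} of a sphere or disc system $\Sigma$ is an equivariant map $T(\Sigma)\to T$ sending each edge onto a single edge. Thus lifted spheres are labelled by edges of $T$, and lifted chambers by vertices. Isotopies of $M$ lift to the universal cover and carry labels along. A labelled system is {\it dual to $T$} if its labelling is an isomorphism. We use two moves on labelled sphere systems.

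\medskip
{\it Tubing.} A {\it fold} is a pair of distinct lifted spheres which are adjacent to the same lifted chamber and have the same label. Translates of a fold count as the same fold. Since edge stabilizers in $T$ are trivial, the two spheres cover distinct spheres of $\Sigma$. The fold determines a homotopy class of arcs joining these in a chamber, and hence, by Lemma \ref{Bulb}, an isotopy class of embedded arcs. Tube the two spheres together along such an arc. The new sphere keeps the common label, and the inside of the tube takes the common label of the two chambers it joins.

\medskip
{\it Pruning.} If a chamber is a ball, delete its boundary sphere and give the ball the label of the surrounding chamber.

\begin{lemma}\label{Diamond}
Applying these moves to a labelled system for as long as possible yields a system dual to $T$. Up to isotopy, this labelled system does not depend on the choice of moves.
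\end{lemma}

\begin{proof}
Each move lowers the number of spheres. When no fold is left, the labelling is locally injective, hence injective. It is onto because $T$ has no proper invariant subtree.

For uniqueness we induct on the number of spheres. It is enough to show that the results of two different first moves are isotopic, or become isotopic after one more move each. Given two different folds, choose disjoint arcs for them. Tubing along one arc joins only those pairs of lifted spheres which are translates of its fold, so the other arc still represents a fold. Both orders of tubing then give the same system. Similarly, a pruning commutes with any move not involving the pruned sphere. Finally, if a sphere bounds a ball chamber, then tubing it to another sphere has the same effect, up to isotopy, as pruning it.
\end{proof}

We call the final system the {\it reduction} of the original one. A system dual to $T$ admits no move, so it is its own reduction.

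Let $\Sigma$ be a sphere or disc system and let $u\colon T(\Sigma)\to T$ be any equivariant map. We obtain a labelled system $\Sigma_u$ as follows. If $u(e)=e_1\cdots e_m$, with $m\ge0$, replace the sphere or disc dual to $e$ by $m$ parallel copies, labelled $e_1,\dots,e_m$ in order.

\begin{proposition}\label{Unique}
Any two sphere systems dual to $T$ are isotopic as labelled systems.
\end{proposition}

\begin{proof}
Let $\Sigma$ and $\Sigma'$ be the two systems, made transverse. Surger $\Sigma'$ repeatedly along innermost discs of $\Sigma$, each time giving the two new spheres the label of the old one. We arrive at a labelled system $\Sigma''$ disjoint from $\Sigma$. Each surgery is undone by a tubing, so the reduction of $\Sigma''$ is $\Sigma'$. Put $W=\Sigma\cup\Sigma''$. Collapsing edges gives equivariant maps $u',u''\colon T(W)\to T$ with $W_{u'}=\Sigma$ and $W_{u''}=\Sigma''$. So it suffices to show that the reduction of $W_u$ does not depend on $u$.

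All equivariant maps $T(W)\to T$ agree on vertices with non-trivial stabilizer. Hence any two are related by finitely many of the following changes and their inverses, each made equivariantly:
\begin{enumerate}
\item[(i)] insert a back-track $e\bar e$ in the image of an edge;
\item[(ii)] move the image of a vertex $v$ with trivial stabilizer across an edge $e$, prolonging the images of the edges at $v$ accordingly.
\end{enumerate}
Either change adds to $W_u$ the boundary of a holed 3-sphere $R$ lying inside a chamber, and all boundary spheres of a suitable lift of $R$ are labelled $e$. In (i), $R=S^2\times[0,1]$. In (ii), $R$ is a slightly shrunken copy of the simply connected chamber of $W$ corresponding to $v$, which is a holed 3-sphere by the uniqueness of the prime decomposition of $M$.

Tube the components of $\bdry R$ together inside $R$. This turns $R$ into a ball, which we prune. We are back at $W_u$, so by Lemma \ref{Diamond} the reduction has not changed.
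\end{proof}

From now on $H_0$ denotes a concentric handlebody in $H$ with $J\subset\intr(H_0)$, chosen so that the given disc system $\E$ is vertical in the collar $H-\intr(H_0)$.

\begin{proposition}\label{Bands}
For every equivariant map $u\colon T(\E)\to T$ there is a disc system $\E^+$ dual to $T$ which agrees with $\E_u$ in $H_0$, labels included. If $u$ is an isomorphism, we may take $\E^+=\E$.
\end{proposition}

\begin{proof}
Consider a fold of the double of a labelled disc system. It determines a homotopy class of arcs in a chamber $K$ of the disc system, joining two of the discs, $D_1$ and $D_2$, in $\bdry K$. Since $K$ is a ball or a handlebody, the surface $K\cap F$ is connected and carries $\pi_1(K)$. Join $D_1$ to $D_2$ by an embedded arc in $K\cap F$. If $K$ is not a ball, drag $D_1$ around a loop in $\bdry K$, avoiding the other discs, to put this arc in the required class.

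Tubing along this arc, symmetrically about $F$, produces the double of the band sum of $D_1$ and $D_2$. The band lies as close to $F$ as we like, so the system is unchanged in $H_0$. Start with $\E_u$ and repeat until no fold is left.
\end{proof}

In particular, taking $\E$ complete, we see that every $\pi$-tree is dual to a disc system in $H$.

\begin{proof}[Proof of Theorem \ref{Heegaard}]
The argument applies equally to mixed bodies. Fix a $\pi$-tree $T$. Each of two symmetric splittings has a disc system dual to $T$. By Proposition \ref{Unique} we may assume that the doubles coincide. Now apply Lemma \ref{SameSpheres}.
\end{proof}

\begin{remark}
Theorem \ref{Heegaard} covers all splittings of minimal genus $n={\rm rank}(\pi)$. In such a splitting the group of either handlebody maps onto $\pi$, hence isomorphically, since free groups of finite rank are Hopfian. By Dehn's lemma the same curves bound discs on both sides, so the splitting is symmetric.
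\end{remark}

\section{Reducing surfaces}\label{Reducing}

Let $\phi$ be an automorphism of $\pi$ permuting the peripheral subgroups. A {\it representative} of $\phi$ is a map $h\colon T\to T$ of a $\pi$-tree with $h(\gamma x)=\phi(\gamma)h(x)$ for $\gamma\in\pi$. Its {\it transition matrix} counts how often the image of an edge crosses each orbit of edges.

\begin{thm}[\cite{BH,FM}]\label{BH}
There is a representative $h\colon T\to T$ of $\phi$ of one of the following types.
\begin{enumerate}
\item[(a)] Some $\pi$-invariant subgraph $A\ne T$ with $h(A)\subset A$ contains the axis of an element of $\pi$.
\item[(b)] The map $h$ is a simplicial isomorphism.
\item[(c)] Every iterate of $h$ is injective on every edge, and the transition matrix is irreducible with Perron--Frobenius eigenvalue $\lambda>1$.
\end{enumerate}
\end{thm}

Type (a) says that $\phi$ is reducible. Types (b) and (c) cover irreducible train track maps with $\lambda=1$ and $\lambda>1$. For sphere bodies this is \cite[Theorem 1.7]{BH}. With peripheral subgroups it is \cite[Theorem 8.24]{FM}; see \cite[Section 4.4]{HM} for the formulation with an irreducible matrix.

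\begin{defn}\label{Realize}
An automorphism $g$ of $(H,J)$ {\it realizes} $h$ if there are a disc system $\E$ dual to $T$, a concentric $H_0$, and a lift $\tilde g$ with the following property. Write $E_e$ for the co-oriented lifted disc dual to an oriented edge $e$. Then $g(\E)\cap H_0$ consists of parallel copies of discs of $\E\cap H_0$, and if $h(e)=e_1\cdots e_m$, there are $m$ copies of $E_e\cap\tilde H_0$, lying in order in
\[
\tilde g(E_{e_1}),\ \dots,\ \tilde g(E_{e_m})
\]
with matching co-orientations. If $h$ is an isomorphism, we also require $g(\E)=\E$.
\end{defn}

\begin{lemma}\label{ReducingLemma}
If $g$ realizes a map of type (a) or (b), then $g|_{Q'}$ has a reducing surface.
\end{lemma}

\begin{proof}
The discs of $\E$ are essential because $T$ has no proper invariant subtree. So in type (b), $\E$ is a reducing surface.

In type (a), let $\B\subset\E$ consist of the discs dual to edges outside $A$. Let $X$ be the compression body obtained from a regular neighborhood of $F\cup\B$ by filling its boundary spheres with balls. It is not a product. An element with axis in $A$ is non-peripheral and is carried by a component of $H-X$, so $\bdry_iX$ is neither empty nor isotopic to $\bdry J$. It remains to show that $X$ is invariant up to isotopy.

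If $h(e)$ contains an edge outside $A$, then $e$ is outside $A$. Thus $g(\B)$ meets $H_0$ only in parallel copies of discs of $\B$, and we may assume $g(\B)\subset X$. Since $X$ is irreducible, we can isotope $g(X)$ into $X-\bdry_iX$. Cutting $X$ along $g(\B)$ shows that the closure $Y$ of $X-g(X)$ is a union of compression bodies, with $\bdry_eY=g(\bdry_iX)$ and $\bdry_iY=\bdry_iX$.

For a closed surface, sum $2\,{\rm genus}-1$ over the components. For a connected compression body other than a ball or a product, this number is strictly larger for $\bdry_e$ than for $\bdry_i$. But $\bdry_eY$ and $\bdry_iY$ are homeomorphic and contain no spheres. So $Y$ is a product, and $g(X)$ is isotopic to $X$.
\end{proof}

\section{Invariant laminations}\label{Laminations}

When $J\neq\emptyset$, we read (L2) as saying that each component of $(H_0\cap Q')-\Lambda$ is contractible or deformation retracts to a component of $\bdry J$.

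\begin{proposition}\label{LaminationProp}
Suppose $g$ realizes a map $h$ of type (c). Then, after an isotopy of $g$ rel $J$, there is a measured lamination in $\intr(Q')$ satisfying $g(\Lambda,\mu)=(\Lambda,\lambda\mu)$ and (L1)--(L4), whose quotient homotopy equivalence lifts to $h$.
\end{proposition}

\begin{proof}
Write $H-\intr(H_0)=F\times[0,1]$, with $F=F\times1$. Thicken the discs of $\E\cap H_0$ to 1-handles of $H_0$ containing the parallel copies in their interiors. These handles are foliated by discs $D_s$, $s\in I$, where $I$ is a disjoint union of unit intervals, one for each disc of $\E$. By the uniqueness of collars and bicollars we can isotope $g$, without changing $g(\E)\cap H_0$, so that
\[
g(x,t)=\bigl(g(x),\tfrac{1+t}2\bigr)\ \text{ on }F\times[0,1],
\qquad
g(D_s)\cap H_0=\bigcup_{\tau(r)=s}D_r .
\]
Here $\tau$ is defined on a union of disjoint closed intervals in $\intr(I)$, one around each parallel copy, and maps each of them affinely onto a component of $I$. The first formula shows that the handlebodies $H_k=g^k(H_0)$ exhaust $\intr(H)$.

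By Definition \ref{Realize}, the components of $\tau^{-k}(I)$ in the interval belonging to $e$ correspond, in order, to the edges of $h^k(e)$. Choose positive $\pi$-invariant edge lengths with $|h(e)|=\lambda|e|$, and give the component corresponding to an edge $e'$ the mass $\lambda^{-k}|e'|$. This defines a non-atomic measure $\mu_0$ whose support is the Cantor set $C=\bigcap_k\tau^{-k}(I)$, and $\tau$ locally multiplies $\mu_0$ by $\lambda$. Put
\[
\Lambda_0=\bigcup_{s\in C}D_s,\qquad \Lambda=\bigcup_{k\ge0}g^k(\Lambda_0).
\]
Since $\tau^{-1}(C)=C$, we have $g(\Lambda_0)\cap H_0=\Lambda_0$, and so $\Lambda\cap H_k=g^k(\Lambda_0)$. Thus $\Lambda$ is an invariant lamination satisfying (L4). The measures $\lambda^{-k}g^k_*\mu_0$ fit together to give a transverse measure $\mu$ with $g_*\mu=\lambda\mu$.

Each leaf is a union of discs, each in the interior of the next, which gives (L1). A component of $H_0-\Lambda$ is either a disc times an open interval or a copy of a chamber of $\E$ with its discs removed, which gives (L2). In the quotient, the handle belonging to $e$ becomes a segment of length $|e|$, so $\tilde H_0$ becomes $T$. As $g^{-1}(D_r)\subset D_{\tau(r)}$, the map induced by $\tilde g^{-1}$ is $h$, parametrized linearly on edges.

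It remains to prove (L3). Call a line in $T$ {\it legal} if every iterate of $h$ is injective on it. For large $m$ the path $h^m(e)$ contains two oriented edges in the same orbit, say $e'$ and $\gamma e'$. The translates of the segment between their midpoints by the powers of $\gamma$ form a legal line. By irreducibility, its images under the iterates of $h$ meet every orbit of edges. So every edge lies on a legal line.

Suppose $\Delta'$ is a compressing disc for $\ell-\intr(H_0)$ in $H-\intr(H_0)$. Its boundary bounds a disc $\Delta\subset\ell$ which contains some $D_r$ and lies in some $g^k(D_s)$. Lift the possibly singular sphere $\Delta\cup\Delta'$ to $\tilde H$. Choose a legal line $L$ through the edge corresponding to the lift of $D_r$, and follow $L$ by a proper line in $\intr(\tilde H_0)$ which crosses the handles monotonically. This line meets the lift of $D_r$ and misses the lift of $\Delta'$. It meets the lift of $g^k(D_s)$ only once, since $h^k(L)$ crosses no edge twice. So a proper line crosses a sphere exactly once in the contractible manifold $\tilde H$, which is impossible.
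\end{proof}

\section{Automorphisms of sphere bodies}\label{Spheres}

The Train Track Theorem will follow from the next result, in which $M$ may still be a mixed body. Let $f$ be an automorphism of $M$, choose a lift $\tilde f$, and define $f_*$ by $\tilde f(\gamma x)=f_*(\gamma)\tilde f(x)$.

\begin{thm}\label{Realization}
Let $h\colon T\to T$ be any representative of $f_*^{-1}$. Then $f$ is isotopic to an automorphism which preserves $H$ and $J$ and whose restriction to $H$ realizes $h$.
\end{thm}

\begin{proof}
Choose a disc system $\E$ dual to $T$. The lift $\tilde f$ induces an isomorphism $j$ from $T$ to the $\pi$-tree $T'=T(f(d\E))$, with $j(\gamma x)=f_*(\gamma)j(x)$. Therefore $u=j\circ h\colon T\to T'$ is equivariant. Proposition \ref{Bands} gives a disc system $\E^+$ dual to $T'$ which agrees with $\E_u$ in $H_0$.

Both $f(d\E)$ and $d\E^+$ are dual to $T'$. By Proposition \ref{Unique} we can isotope $f$ so that they coincide, labels included. This sphere system is then the double of a complete disc system for both $(f(H),f(J))$ and $(H,J)$. By Lemma \ref{SameSpheres}, a further isotopy preserving it gives $f(H)=H$ and $f(J)=J$. Now $f(\E)=\E^+$, and $\tilde f(E_e)$ is the lifted disc labelled $j(e)$. Since $\E^+$ agrees with $\E_{j\circ h}$ in $H_0$, this is the condition of Definition \ref{Realize}.
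\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take the representative $h$ of $f_*^{-1}$ given by Theorem \ref{BH}, and isotope $f$ so that $g=f|_H$ realizes it. If $g$ is neither periodic nor rigidly reducible, it is generic by Theorem \ref{Trichotomy}. Then $h$ has type (c) by Lemma \ref{ReducingLemma}, and $g$ is train track generic by Proposition \ref{LaminationProp}.

The surface $F$ is invariant and cuts $M$ into irreducible pieces, so it is a reducing surface for $f$ in the sense of \cite{CO}. It fails to be rigid for the familiar reason (compare \cite[Example 2.7]{CO}). The twist along an essential disc in $H$ doubles to a twist along a sphere. The square of the sphere twist is isotopic to the identity, since $\pi_1(SO(3))$ has order two, but it restricts to a non-trivial mapping class of $F$. Composing $f$ with this square changes the isotopy class of $g$ without changing that of $f$.
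\end{proof}

\section{Automorphisms of mixed bodies}\label{MixedBodies}

When $J\ne\emptyset$, the train track condition is phrased in \cite[Section 7]{CO} in terms of the 1-dimensional lamination dual to $\Lambda$, whose leaf segments run along the 1-handles of the handlebodies $g^{-k}(H_0)$. A generic automorphism of $Q'$ is {\it train track generic in $H$} if no such segment with both ends on a disc of $\E$ can be isotoped in $H$, rel endpoints, into that disc. The following result corresponds to Theorems 2.4 and 7.11 of \cite{CO}.

\begin{thm}\label{Mixed}
The symmetric splitting $M=Q\cup Q'\cup J$ is unique up to isotopy. Every automorphism of $M$ is isotopic to an automorphism $f$ preserving $Q$, $Q'$ and $J$, such that $f|_{Q'}$ is periodic, rigidly reducible, or train track generic in $H$.

For any $f$ preserving the three pieces, $f|_Q$ is isotopic to the mirror image of $f|_{Q'}$, and the isotopy class of $f|_J$ depends only on that of $f$.
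\end{thm}

\begin{proof}
Uniqueness was proved in Section \ref{Splitting}. Choose $h$ and $g=f|_H$ as in the proof of Theorem \ref{Main}. If $f|_{Q'}$ is generic, then again $h$ has type (c), and Proposition \ref{LaminationProp} supplies $\Lambda$. A lifted 1-handle of $g^{-k}(H_0)$ crosses the lifts of $\E$ in the order given by a path $h^k(e)$. This path is embedded in $T$, so no leaf segment returns to the same lifted disc. Hence $f|_{Q'}$ is train track generic in $H$.

An automorphism of a compression body is determined up to isotopy by its restriction to the exterior boundary (see \cite[Lemma 3.2]{Mc}). So $f|_Q$ is isotopic to the mirror image of $f|_{Q'}$. It follows that $f|_{\bdry M}$ determines $f|_{\bdry J}$, and therefore $f|_J$, up to isotopy.
\end{proof}

\end{document}
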